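\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dto}{\stackrel{d}{\to}}

\title{Necessary and sufficient conditions in the central limit theorem for the sample autocovariances and autocorrelations of a L\'evy driven moving average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a continuous time moving average which is observed on a lattice and driven by a L\'evy process with finite variance. We prove that the sample autocovariances are asymptotically normal at rate $\sqrt n$ if and only if the Cohen--Lindner expression for the asymptotic variance at lag zero is finite. If it is infinite, the rescaled sample variance is not tight under any centring or along any subsequence. For the sample autocorrelations the analogous statement is false, even for discrete time linear processes with absolutely summable coefficients, and we find the additional condition which is necessary and sufficient. When only square summability of the autocovariances fails, the limit laws are shown to be those of the Gaussian case. The results are applied to the estimation of the Hurst exponent of a fractional L\'evy noise with unknown mean.
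\end{abstract}

\section{Introduction}

When a continuous time model is fitted to equidistant observations, inference is often based on the sample autocovariances and on their asymptotic normality. The known central limit theorems give a formula for the asymptotic variance, but they assume more than is needed to make sense of that formula. In this article we determine exactly when they hold for L\'evy driven moving averages.

Let $L=(L_t)_{t\in\bR}$ be a two sided L\'evy process with mean zero, variance $\sigma^2=EL_1^2\in(0,\infty)$, Gaussian variance $A$ and L\'evy measure $\nu$. Let $\mu\in\bR$, let $f\in L^2(\bR)$ be real valued and not almost everywhere zero, and put
\begin{equation}\label{eq-X}
X_t=\mu+\int_\bR f(t-s)\,dL_s,\quad t\in\bR .
\end{equation}
We observe $X$ at the integers. This covers every lattice $\Delta\bZ$, since $(X_{t\Delta})$ is of the form \eqref{eq-X} with kernel $f(\Delta\,\cdot)$ and driving process $(L_{s\Delta})$. The autocovariance and autocorrelation are $\gamma(h)=\sigma^2\int f(s)f(s+h)\,ds$ and $\rho(h)=\gamma(h)/\gamma(0)$. With $\overline X_n=n^{-1}\sum_{t=1}^nX_t$, they are estimated by
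$$\widehat\gamma_n(h)=\frac1n\sum_{t=1}^{n-h}(X_t-\overline X_n)(X_{t+h}-\overline X_n),\qquad \widehat\rho_n(h)=\frac{\widehat\gamma_n(h)}{\widehat\gamma_n(0)},$$
or, if $\mu=0$, by $\gamma_n^*(h)=n^{-1}\sum_{t=1}^nX_tX_{t+h}$ and $\rho_n^*(h)=\gamma_n^*(h)/\gamma_n^*(0)$. Set
$$\kappa=\int_\bR x^4\,\nu(dx)\in[0,\infty],\qquad g_q(u)=\sum_{k\in\bZ}f(u+k)f(u+k+q).$$
Thus $\kappa<\infty$ if and only if $EL_1^4<\infty$, and $\kappa=0$ if and only if $L$ is a Brownian motion. The functions $g_q$ have period one, $|g_q|\le g_0$, and $\int_0^1g_0=\int f^2$.

Cohen and Lindner \cite[Theorem 3.5]{CL} proved that $\gamma_n^*$ and $\rho_n^*$ are asymptotically normal, and computed the asymptotic covariance matrices $V$ and $W$, under the assumptions $\kappa<\infty$, $g_0\in L^2([0,1])$ and
\begin{equation}\label{eq-CL1}
\sum_{k\in\bZ}\Big(\int_\bR|f(s)f(s+k)|\,ds\Big)^2<\infty .
\end{equation}
For $\widehat\gamma_n$ and $\widehat\rho_n$ they also require
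\begin{equation}\label{eq-CL2}
\sum_{k\in\bZ}|f(\cdot+k)|\in L^2([0,1]),
\end{equation}
which excludes long memory. Nielsen and Pedersen \cite{NP} extended the theorem to more general quadratic forms. For sample autocovariances their conditions are again those imposed on $\gamma_n^*$ above. They note that the condition on $g_0$ is not needed for Brownian motion, and suggest that some condition of this kind is necessary in general. Sufficient conditions for other sampling schemes are given by Bai et al.~\cite{BGT} and by Brandes and Curato \cite{BC}. Spangenberg \cite{Sp} obtained Rosenblatt and stable limits for kernels with $f(t)\sim Ct^{d-1}$, in parallel with the discrete time results of Horv\'ath and Kokoszka \cite{HK}.

More is known in discrete time. Hannan \cite{Ha} showed that square integrability of the spectral density is necessary and sufficient for the central limit theorem, provided that the linear innovations have the same first four moments as an independent sequence. This presupposes a fourth moment, and the sampled process \eqref{eq-X} does not in general have such innovations. For the sample autocorrelations of $\sum_j\psi_jZ_{t-j}$ with i.i.d.\ noise, finite variance suffices if $\sum|\psi_j|<\infty$ and $\sum|j|\psi_j^2<\infty$ (Anderson and Walker \cite{AW}), or if $\sum j^{1/2}\psi_j^2<\infty$ in the causal case (Hannan and Heyde \cite{HH}).

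Our main result, Theorem~\ref{th-acvf}, states that $\widehat\gamma_n$ and $\gamma_n^*$ are asymptotically normal at rate $\sqrt n$ {\it if and only if}
\begin{equation}\label{eq-main}
\sum_{k\in\bZ}\gamma(k)^2<\infty\quad\mbox{and}\quad\kappa\int_0^1g_0(u)^2\,du<\infty ,
\end{equation}
where $0\cdot\infty=0$. So the modulus in \eqref{eq-CL1} and the whole of \eqref{eq-CL2} can be removed, and nothing more can. The necessity of \eqref{eq-main} is proved from tightness alone, with no moment assumption beyond the variance.

One might expect in the same way that the sample autocorrelations are asymptotically normal whenever $W$ is finite. We show that this fails, for a suitable kernel, for every $L$ other than Brownian motion. Theorem~\ref{th-acf} gives the exact criterion: $W$ must be finite and an explicit boundary term must vanish. The criterion is met under \eqref{eq-main}. It also yields a continuous time version of the theorem of Hannan and Heyde, and shows that their exponent $1/2$ cannot be lowered.

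Several tools are borrowed. The splitting into diagonal and off-diagonal terms is used in \cite{HK,Sp}, and approximation by martingales goes back to Gordin \cite{Go}. The proof of necessity starts from the decoupling of a quadratic form by the Cauchy--Schwarz inequality, as in Costello et al.~\cite{CTV}. The comparison with the Gaussian case uses Lindeberg's method for multilinear forms, as in Rotar'~\cite{Ro}.

The paper is organised as follows. Section~\ref{S-2} contains the main work, which concerns a single linear combination of sample autocovariances. The criteria for autocovariances and autocorrelations are derived in Sections~\ref{S-3} and~\ref{S-4}. Section~\ref{S-5} deals with the case in which only the first condition in \eqref{eq-main} fails, and Section~\ref{S-6} with fractional L\'evy noise.

We fix some notation. We write $\bN=\{0,1,\ldots\}$, $f_t(s)=f(t-s)$ and $\check\varphi(s)=\varphi(-s)$. Further, $\bX=(X_1,\ldots,X_n)'$ has covariance matrix $\Gamma_n$, and $\bff(s)=(f_1(s),\ldots,f_n(s))'$. The $L^2$ norm of a function is $\|\cdot\|$, and the Euclidean norm and inner product are $|\cdot|$ and $\langle\cdot,\cdot\rangle$. Constants $C$ do not depend on $n$, and $O_1(a_n)$ denotes random variables whose $L^1$ norm is $O(a_n)$. Since $\widehat\gamma_n$ does not depend on $\mu$, we take $\mu=0$ in all proofs. A sequence obtained by shifting a functional of the increments of a L\'evy process is stationary and ergodic, and we use this without comment.

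\section{Linear combinations of sample autocovariances}\label{S-2}

Fix $h\in\bN$ and $c=(c_0,\ldots,c_h)'\in\bR^{h+1}$. We let $T_n$ stand for either of
$$T_n^*=n\sum_{j=0}^hc_j(\gamma_n^*(j)-\gamma(j)),\qquad\widehat T_n=n\sum_{j=0}^hc_j(\widehat\gamma_n(j)-\gamma(j)).$$
Put $b_0=c_0$, $b_{\pm j}=c_j/2$ for $1\le j\le h$, $b_j=0$ for $|j|>h$, and $\bar c=\sum_jc_j$. Define
$$\beta(l)=\sum_{j\in\bZ}b_j\gamma(l-j),\qquad a(y)=\sum_{j=0}^hc_jf(y)f(y+j),\qquad g=\sum_{j=0}^hc_jg_j ,$$
so that $a\in L^1(\bR)$ and $g=\sum_ka(\cdot+k)$. Let
$$G_n(s)=\sum_{t=1}^na(t-s),\qquad R_n=G_n-\check g\,\one_{(0,n]} .$$
The behaviour of $T_n$ will be governed by the two quantities
\begin{align}
v(c)&=2\sum_{l\in\bZ}\beta(l)^2+\kappa\int_0^1g(u)^2\,du\in[0,\infty],\label{eq-v}\\
\delta_n(c)&=\int_\bR\int_\bR\min\Big(1,\frac{x^4R_n(s)^2}{n}\Big)\,\nu(dx)\,ds .\label{eq-delta}
\end{align}

For $H\in L^2(\bR^2)$ and $\varphi\in L^1(\bR)$ write
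$$I(H)=\int_\bR\int_{(-\infty,s)}\big(H(s,s')+H(s',s)\big)\,dL_{s'}\,dL_s,\qquad J(\varphi)=\iint\varphi(s)x^2\,\widetilde\Pi(ds,dx),$$
where $\Pi$ is the jump measure of $L$ and $\widetilde\Pi$ its compensated version. We have $EI(H)^2\le2\sigma^4\|H\|^2$, with equality for symmetric $H$, and $E|J(\varphi)|\le2\sigma^2\int|\varphi|$. If $\kappa\|\varphi\|^2<\infty$, then $J(\varphi)$ has this variance and is uncorrelated with $I(H)$. It\^o's product formula gives
\begin{equation}\label{eq-product}
X_tX_{t'}=\gamma(t-t')+I(f_t\otimes f_{t'})+J(f_tf_{t'}).
\end{equation}
Let $B_n=(b_{t-t'})_{t,t'=1}^n$ and $K_n(s,s')=\langle\bff(s),B_n\bff(s')\rangle$. Using \eqref{eq-product}, expanding $\widehat\gamma_n$ and discarding a bounded number of terms at the ends of the sample, we obtain
\begin{equation}\label{eq-dec}
T_n^*=I(K_n)+J(G_n)+O_1(1),\qquad\widehat T_n=T_n^*-\bar c\,n\overline X_n^2+O_1(1),
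\end{equation}
and also
\begin{equation}\label{eq-quad}
T_n=\langle\bX,M_n\bX\rangle-n\sum_jc_j\gamma(j)+O_1(1).
\end{equation}
Here $M_n=B_n$ for $T_n^*$, while for $\widehat T_n$ the matrix $M_n$ is obtained by subtracting $\bar c/n$ from each entry of $B_n$. In both cases $M_n$ is symmetric with operator norm at most $2\sum_j|c_j|$.

We shall often use that for integrable $\varphi\ge0$
\begin{equation}\label{eq-count}
\begin{split}
&\int_\bR\sum_{t\in\bZ}\varphi(t-s)\,\big|\one_{(0,n]}(t)-\one_{(0,n]}(s)\big|\,ds\\
&\qquad\le2\int_\bR\varphi(y)\min(n,|y|+1)\,dy=o(n).
\end{split}
\end{equation}
This follows by substituting $y=t-s$, counting the integers $t$, and applying dominated convergence.

The natural limit of $K_n$ is
$$K(s,s')=\sum_{t,t'\in\bZ}b_{t-t'}f_t(s)f_{t'}(s').$$
The series converges absolutely almost everywhere, and $K(s,s')^2\le C\check g_0(s)\check g_0(s')$. Hence $K$ is locally square integrable. It is symmetric and satisfies $K(s+1,s'+1)=K(s,s')$. Put
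$$\|K\|_*^2=\int_0^1\int_\bR K(s,s')^2\,ds'\,ds,\quad K_n^\circ=K\one_{\{0<\max(s,s')\le n\}},\quad K_n^\square=K\one_{(0,n]^2}.$$

\begin{lemma}\label{lem-K}
We have $\sigma^4\|K\|_*^2=\sum_l\beta(l)^2$ in $[0,\infty]$. If this is finite, then
$$\|K_n-K_n^\circ\|^2+\|K_n-K_n^\square\|^2=o(n)\quad\mbox{and}\quad\bar c\,nE\overline X_n^2=o(\sqrt n).$$
\end{lemma}

\begin{proof}
Integrals in $\lambda$ are taken over $(-\pi,\pi]$ with respect to $d\lambda/2\pi$. Put
$$F(\lambda,u)=\sum_tf(t-u)e^{it\lambda},\qquad\phi(\lambda)=\sigma^2\int_0^1|F(\lambda,u)|^2du,\qquad\widehat b(\lambda)=\sum_jb_je^{ij\lambda}.$$
The integrable functions $\phi$ and $\widehat b\phi$ have Fourier coefficients $\gamma(l)$ and $\beta(l)$. For almost all $u,u'\in[0,1]$, the integrable function $\widehat b\,F(\cdot,u)\overline{F(\cdot,u')}$ has Fourier coefficients $K(u,u'+l)$. Parseval's identity holds in $[0,\infty]$ for integrable functions. Applying it and integrating over $u$ and $u'$ gives $\sigma^4\|K\|_*^2=\int\widehat b^2\phi^2=\sum_l\beta(l)^2$.

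Assume that this is finite. By symmetry and periodicity, $\|K_n^\square\|^2\le\|K_n^\circ\|^2=n\|K\|_*^2$. Next, $\sigma^4\|K_n\|^2=\tr((B_n\Gamma_n)^2)$ is at most the sum of the squared entries of $B_n\Gamma_n$. For $h<t\le n-h$ the $(t,t')$ entry is $\beta(t-t')$. The other rows, at most $2h$ in number, contribute at most $C\sum_{|l|\le n}\gamma(l)^2$, which is $o(n)$ because $\gamma(l)\to0$. Hence
\begin{equation}\label{eq-upper}
\|H_n\|^2\le n\|K\|_*^2+o(n)\quad\mbox{for }H_n\in\{K_n,K_n^\circ,K_n^\square\}.
\end{equation}
For an integer $m\geq 1$ let $D=\{(s,s')\in(0,n]^2:|s-s'|\le m\}$. On $D$ we have $K_n^\circ=K_n^\square=K$. Moreover
$$(K-K_n)^2(s,s')\le C\check g_0(s')\sum_{t\notin(h,n-h]}f_t(s)^2,$$
so that $\|(K-K_n)\one_D\|^2=o(n)$ by \eqref{eq-count}. With $\varepsilon_m=\|K\one_{\{|s-s'|>m\}}\|_*^2$ we also have $\|K\one_D\|^2=n(\|K\|_*^2-\varepsilon_m)+o(n)$. Together with \eqref{eq-upper} this gives $\|H_n\one_{D^c}\|^2\le n\varepsilon_m+o(n)$ for each of the three kernels. Any two of them are therefore at distance at most $2\sqrt{n\varepsilon_m}+o(\sqrt n)$, and $\varepsilon_m\to0$ as $m\to\infty$.

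Finally let $\bar c=\widehat b(0)\ne0$. Then $\phi$ is square integrable on $[-\varepsilon,\varepsilon]$ for small $\varepsilon>0$. We have $nE\overline X_n^2=\int\Phi_n\phi$, where the Fej\'er kernel $\Phi_n$ satisfies $\int\Phi_n^2\le n$ and is bounded outside $[-\varepsilon,\varepsilon]$ uniformly in $n$. So $nE\overline X_n^2\le\sqrt n\,(\int\phi^2\one_{[-\varepsilon,\varepsilon]})^{1/2}+C_\varepsilon$, and we let $\varepsilon\to0$.
\end{proof}

The next lemma deals with the boundary term $J(R_n)$.

\begin{lemma}\label{lem-R}
(a) We always have $\int|R_n|=o(n)$. If $\kappa\int_0^1g_0^2<\infty$ or $\int|y|^{1/2}f(y)^2dy<\infty$, then $\delta_n(c)\to0$.\\
(b) The following are equivalent: (i) $\delta_n(c)\to0$; (ii) $J(R_n)/\sqrt n\to0$ in probability; (iii) $|Ee^{i\theta J(R_n)/\sqrt n}|\to1$ for all $\theta\in\bR$.
\end{lemma}

\begin{proof}
(a) We have $R_n(s)=\sum_{t\in\bZ}a(t-s)(\one_{(0,n]}(t)-\one_{(0,n]}(s))$, so \eqref{eq-count} with $\varphi=|a|$ gives the first claim. If $\int|y|^{1/2}f^2<\infty$, then $\int(1+|y|)^{1/2}|a|<\infty$, and the same bound gives $\int|R_n|=o(\sqrt n)$. In that case $\delta_n\le\sigma^2n^{-1/2}\int|R_n|\to0$. If $g_0\in L^2([0,1])$, then $|a|g_0$ is integrable. Since $|R_n|\le C\check g_0$, \eqref{eq-count} with $\varphi=|a|g_0$ shows $\|R_n\|^2=o(n)$. Now use $\delta_n\le\kappa\|R_n\|^2/n$. If $\kappa=0$, then $\delta_n=0$.

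(b) Clearly (ii) implies (iii). The squared modulus in (iii) is a characteristic function, so the convergence there is locally uniform. Thus
$$\iint\big(1-\cos(\theta x^2R_n(s)/\sqrt n)\big)\,\nu(dx)\,ds\to0$$
uniformly in $\theta\in[0,1]$. As $\int_0^1(1-\cos\theta z)\,d\theta\ge\min(1,z^2)/7$, we get (i).

Assume (i). With probability at least $1-\delta_n$, $\Pi$ has no point with $x^2|R_n(s)|>\sqrt n$. The compensated integral over the complementary region has variance at most $n\delta_n$. Hence $J(R_n)=e_n+o_P(\sqrt n)$ for some constants $e_n$. Now $J(R_n)=\sum_{t=0}^{n-1}J(R_1(\cdot-t))$ is a partial sum of a centred stationary ergodic sequence. This gives $e_n/n\to0$, and splitting a sum of length $2n$ into halves gives $e_{2n}-2e_n=o(\sqrt n)$. Therefore
$$\frac{|e_n|}{n}\le\sum_{j\ge0}\frac{|e_{2^{j+1}n}-2e_{2^jn}|}{2^{j+1}n}=o(n^{-1/2}),$$
and (ii) follows.
\end{proof}

Let $Q(\xi;r)=\sup_yP(|\xi-y|\le r)$. We say that a sequence $(\xi_n)$ {\it spreads out} if $Q(\xi_n;r)\to0$ for every $r>0$. This implies $|\xi_n|\to\infty$ in probability, and it is not affected by adding constants or a tight sequence. We need a classical bound (Petrov \cite[Chapter III, \S1]{Pe}). For every $r>0$ there is a constant $C_r$ such that, for every infinitely divisible $\xi$ with Gaussian variance $\alpha$ and L\'evy measure $\Lambda$,
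\begin{equation}\label{eq-conc}
Q(\xi;r)\le C_r\,\Big(\alpha+\int\min(1,z^2)\,\Lambda(dz)\Big)^{-1/2}.
\end{equation}

\begin{proposition}\label{prop-suff}
Suppose that $v(c)<\infty$. Then for every $\theta\in\bR$
\begin{equation}\label{eq-conv}
Ee^{i\theta T_n/\sqrt n}=e^{-v(c)\theta^2/2}\,Ee^{i\theta J(R_n)/\sqrt n}+o(1).
\end{equation}
In particular, $T_n/\sqrt n\dto N(0,v(c))$ if and only if $\delta_n(c)\to0$. If $\delta_n(c)\to\infty$, then $T_n/\sqrt n$ spreads out.
\end{proposition}

\begin{proof}
Put $S_n=I(K_n^\circ)+J(\check g\one_{(0,n]})$. By \eqref{eq-dec} and Lemma~\ref{lem-K},
\begin{equation}\label{eq-mart}
T_n=S_n+J(R_n)+o_P(\sqrt n).
\end{equation}
The increments
$$S_t-S_{t-1}=2\int_{(t-1,t]}\int_{(-\infty,s)}K(s,s')\,dL_{s'}\,dL_s+J(\check g\one_{(t-1,t]})$$
are stationary ergodic martingale differences with variance $2\sigma^4\|K\|_*^2+\kappa\int_0^1g^2=v(c)$. The central limit theorem for such sequences \cite{Bi} gives $S_n/\sqrt n\dto N(0,v(c))$.

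We show that $S_n$ and $J(R_n)$ are asymptotically independent. Choose $m_n\to\infty$ so slowly that $m_n^2\int|R_n|=o(n)$. Then $F_n=\{s:|R_n(s)|>m_n^{-2}\}$ has Lebesgue measure $o(n)$. Consequently
\begin{equation}\label{eq-ui}
\int_{F_n\cap(0,n]}\varphi=o(n)\quad\mbox{for every 1-periodic }\varphi\ge0\mbox{ with }\int_0^1\varphi<\infty ,
\end{equation}
as one sees by truncating $\varphi$. Define $I^\flat$ and $J^\flat$ like $I$ and $J$, but keep only the Brownian part of $L$ and the restriction of $\widetilde\Pi$ to $F_n^c\times[-m_n,m_n]$. The retained noise has variance density $\sigma^2-r_n(s)$, where
$$0\le r_n(s)\le\int_{|x|>m_n}x^2\,\nu(dx)+\sigma^2\one_{F_n}(s).$$
Since $I^\flat(H)$ is the conditional expectation of $I(H)$ given the retained noise, \eqref{eq-ui} yields
\begin{align*}
E\big(I(K_n^\square)-I^\flat(K_n^\square)\big)^2&=2\iint(K_n^\square)^2\big[\sigma^4-(\sigma^2-r_n(s))(\sigma^2-r_n(s'))\big]\,ds'ds\\
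&\le4\sigma^2\int_0^nr_n(s)\int_\bR K(s,s')^2\,ds'\,ds=o(n).
\end{align*}
Similarly, $(J-J^\flat)(\check g\one_{(0,n]})$ has variance at most
$$n\int_0^1g^2\int_{|x|>m_n}x^4\,\nu(dx)+\kappa\int_{F_n\cap(0,n]}\check g^2=o(n).$$
Here both terms vanish if $\kappa=0$ or $g=0$, and otherwise $\kappa$ and $\int_0^1g^2$ are both finite. So $S_n^\flat=I^\flat(K_n^\square)+J^\flat(\check g\one_{(0,n]})$ equals $S_n+o_P(\sqrt n)$. Also
$$EJ^\flat(R_n)^2\le m_n^2\sigma^2\int_{F_n^c}R_n^2\le\sigma^2\int|R_n|=o(n).$$
Hence $T_n=S_n^\flat+(J-J^\flat)(R_n)+o_P(\sqrt n)$. The first two terms are independent, and \eqref{eq-conv} follows.

The criterion for convergence to $N(0,v(c))$ now follows from Lemma~\ref{lem-R}(b). The last claim follows from \eqref{eq-mart} and from \eqref{eq-conc} applied to $J(R_n)/\sqrt n$.
\end{proof}

We come to the converse. Divergence of the variance does not by itself contradict tightness, so a different argument is needed.

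\begin{proposition}\label{prop-nec}
If $v(c)=\infty$, then $T_n/\sqrt n$ spreads out.
\end{proposition}

\begin{proof}
Assume that it does not. We shall show that $v(c)<\infty$. Write $q(\mathbf x)=\langle\mathbf x,M_n\mathbf x\rangle$. By \eqref{eq-quad} there are $r,p>0$, an infinite set $\mathcal N\subset\bN$ and constants $y_n$ such that
$$P(|q(\bX)-y_n|\le r\sqrt n)\ge p,\quad n\in\mathcal N .$$

{\it Step 1: decoupling.} Let $L^1,\ldots,L^4$ be independent centred L\'evy processes with Gaussian variance $A/2$ and L\'evy measure $\nu/2$. Let $\bX^1,\ldots,\bX^4$ be the corresponding vectors. For $i\in\{1,2\}$ and $j\in\{3,4\}$, $\bX^i+\bX^j$ has the law of $\bX$. By two applications of the Cauchy--Schwarz inequality, the four events $\{|q(\bX^i+\bX^j)-y_n|\le r\sqrt n\}$ occur simultaneously with probability at least $p^4$.

Put $\widetilde L=L^3-L^4$, which has variance $\sigma^2$. Let $\widetilde X_t=\int f_t\,d\widetilde L$, so that $\widetilde\bX=\bX^3-\bX^4$, and let $Y_n(s)=\langle\bff(s),M_n\widetilde\bX\rangle$. The alternating sum of the four values of $q$ is $2\langle\bX^1-\bX^2,M_n\widetilde\bX\rangle$. Hence
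$$P\Big(\Big|\int Y_n\,d(L^1-L^2)\Big|\le2r\sqrt n\Big)\ge p^4,\quad n\in\mathcal N .$$
Given $\widetilde L$, the integral divided by $\sqrt n$ is infinitely divisible. Since $\min(1,x^2z^2)\ge\min(1,x^2)\min(1,z^2)$, the bracket in \eqref{eq-conc} is at least
$$\Big(A+\int\min(1,x^2)\,\nu(dx)\Big)\,\Theta_n,\qquad\Theta_n:=\int_\bR\min\big(1,Y_n(s)^2/n\big)\,ds .$$
The first factor is positive. So \eqref{eq-conc} provides a constant $C_1$ with
\begin{equation}\label{eq-Theta}
P(\Theta_n\le C_1)\ge p^4/2,\quad n\in\mathcal N .
\end{equation}

{\it Step 2: testing $Y_n$ against a stationary process.} Fix $m\geq 1$ and let $U_m=\{s\in(0,1]:\check g_0(s)\le m\}$. Let $w_0=\sum_i\varphi_i\otimes\chi_i$ be a finite sum, where $\varphi_i$ and $\chi_i$ are bounded and vanish outside $U_m$ and $[-m,m]$, respectively. Put $w(s,s')=\sum_{j\in\bZ}w_0(s-j,s'-j)$ and
$$Z(s)=\sum_{j\in\bZ}\sum_i\varphi_i(s-j)\,\xi_{ij},\qquad\xi_{ij}=\int\chi_i(s'-j)\,d\widetilde L_{s'} .$$
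The $\xi_{ij}$ are stationary in $j$ with finite variance. Thus, in probability,
\begin{equation}\label{eq-Z}
\frac1n\int_0^nZ^2\to\sigma^2\|w_0\|^2,\qquad\frac1{\sqrt n}\sup_{(0,n]}|Z|\to0 .
\end{equation}
We claim that also
\begin{equation}\label{eq-lln}
\frac1n\int_0^nY_nZ\to\sigma^2\iint Kw_0\quad\mbox{in probability.}
\end{equation}
The operator $\mathcal W\varphi=\int\varphi(s)w(s,\cdot)\,ds$ commutes with integer shifts. It is bounded on $L^2(\bR)$, because $w$ is bounded and supported in a strip around the diagonal. We have
$$\int_0^nY_nZ=\sum_{t=1}^n(M_n\widetilde\bX)_t\,\zeta_{t,n},\qquad\zeta_{t,n}=\int\mathcal W(f_t\one_{(0,n]})\,d\widetilde L .$$
Let $\zeta_t=\int\mathcal Wf_t\,d\widetilde L$. By \eqref{eq-count},
$$\sum_{t=1}^nE(\zeta_t-\zeta_{t,n})^2\le C\sum_{t=1}^n\int_{(0,n]^c}f_t^2=o(n).$$
As $|M_n\widetilde\bX|=O_P(\sqrt n)$, we may replace $\zeta_{t,n}$ by $\zeta_t$. We may then replace $M_n$ by $B_n$, since the sample means of $(\widetilde X_t)$ and $(\zeta_t)$ tend to zero. The ergodic theorem gives the limit
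$$\sum_jb_jE(\zeta_0\widetilde X_j)=\sigma^2\sum_jb_j\iint f_0(s)w(s,s')f_j(s')\,ds\,ds'=\sigma^2\iint Kw_0 ,$$
which proves \eqref{eq-lln}.

On the event $\{\Theta_n\le C_1\}$, the set $\{|Y_n|>\sqrt n\}$ has measure at most $C_1$, and the integral of $Y_n^2$ over its complement is at most $C_1n$. Wherever $Z(s)\ne0$, we have $|\bff(s)|^2\le\check g_0(s)\le m$ and so $|Y_n(s)|\le\sqrt m\,|M_n\widetilde\bX|$. On this event, therefore,
$$\Big|\int_0^nY_nZ\Big|\le\Big(C_1n\int_0^nZ^2\Big)^{1/2}+C_1\sqrt m\,|M_n\widetilde\bX|\sup_{(0,n]}|Z| .$$
The last term is $o_P(n)$. From \eqref{eq-Theta}, \eqref{eq-Z} and \eqref{eq-lln} we conclude that
$$\sigma\Big|\iint Kw_0\Big|\le\sqrt{C_1}\,\|w_0\| .$$
The admissible $w_0$ are dense in $L^2(U_m\times[-m,m])$, and $C_1$ does not depend on $m$. Letting $m\to\infty$ gives $\sigma^2\|K\|_*^2\le C_1$. Thus $\sum_l\beta(l)^2<\infty$.

{\it Step 3: the diagonal term.} Lemma~\ref{lem-K} and \eqref{eq-dec} now show that $(T_n-J(G_n))/\sqrt n$ is tight. Hence $J(G_n)/\sqrt n$ does not spread out. By \eqref{eq-conc}, the left-hand side of
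\begin{align*}
&\iint\min\Big(1,\frac{x^4G_n(s)^2}n\Big)\,\nu(dx)\,ds\\
&\qquad\ge\int_0^1\int_0^1\int_\bR\min\big(n,\,x^4G_n(\lfloor nz\rfloor+u)^2\big)\,\nu(dx)\,du\,dz
\end{align*}
is bounded along a subsequence. For $z\in(0,1)$ and almost every $u$ we have $G_n(\lfloor nz\rfloor+u)\to g(-u)$. Fatou's lemma gives $\kappa\int_0^1g^2<\infty$.
\end{proof}

\section{Asymptotic normality of the sample autocovariance}\label{S-3}

We can now prove the main result. In \eqref{eq-V} and \eqref{eq-W} below, the term containing $\kappa$ is read as zero if $\kappa=0$ or if the integrand vanishes almost everywhere.

\begin{theorem}\label{th-acvf}
Let $L$ have mean zero and finite variance, and let $f\in L^2(\bR)$. Let $\gamma_n$ denote $\widehat\gamma_n$ or, if $\mu=0$, $\gamma_n^*$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\sum_k\gamma(k)^2<\infty$ and $\kappa\int_0^1g_0^2<\infty$.
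\item[(ii)] For every $h\in\bN$, the vector $\sqrt n\,(\gamma_n(j)-\gamma(j))_{j=0,\ldots,h}$ converges in distribution to a centred normal vector.
\item[(iii)] There are constants $y_n$ such that $\sqrt n\,(\gamma_n(0)-y_n)$ is tight along some subsequence.
\end{enumerate}
If they hold, the covariance matrix in (ii) is $V=(v_{pq})_{p,q=0,\ldots,h}$ with
\begin{equation}\label{eq-V}
v_{pq}=\kappa\int_0^1g_pg_q+\sum_{k\in\bZ}\big[\gamma(k)\gamma(k-p+q)+\gamma(k+q)\gamma(k-p)\big].
\end{equation}
If they fail, then $\sup_yP(|\gamma_n(0)-y|\le r/\sqrt n)\to0$ for every $r>0$.
\end{theorem}

\begin{proof}
Assume (i). For every $c\in\bR^{h+1}$, expanding the squares in \eqref{eq-v} gives $v(c)=c'Vc<\infty$, and $\delta_n(c)\to0$ by Lemma~\ref{lem-R}(a). Proposition~\ref{prop-suff} and the Cram\'er--Wold device give (ii) with covariance $V$. Clearly (ii) implies (iii). If (i) fails, take $h=0$ and $c_0=1$. Then $v(c)=2\sum_k\gamma(k)^2+\kappa\int_0^1g_0^2=\infty$. Proposition~\ref{prop-nec} gives the last assertion, which excludes (iii).
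\end{proof}

\begin{remark}
Condition \eqref{eq-CL1} can fail even for an uncorrelated sequence. Let $\alpha\in(1/2,3/4]$ and define a continuous kernel by
$$f(j+u)=j^{-\alpha}\sin(2\pi ju),\quad j\ge1,\ u\in[0,1),$$
and $f=0$ on $(-\infty,1)$. Then $g_0$ is bounded and $\gamma(k)=0$ for all integers $k\ne0$. So Theorem~\ref{th-acvf} gives asymptotic normality whenever $EL_1^4<\infty$. On the other hand, $|\sin|\ge\sin^2$ shows that for $k\ge1$
$$\int|f(s)f(s+k)|\,ds\ge\frac14\sum_{j=1}^kj^{-\alpha}(j+k)^{-\alpha}\ge\frac k4\,(2k)^{-2\alpha}.$$
Hence \eqref{eq-CL1} fails. So does \eqref{eq-CL2}, since $f\notin L^1(\bR)$.
\end{remark}

\section{Asymptotic normality of the sample autocorrelation}\label{S-4}

For $i\ge1$ let $c^{(i)}$ be the vector with $c_i=1$, $c_0=-\rho(i)$ and all other entries zero, and put $\delta_{n,i}=\delta_n(c^{(i)})$. Thus $\delta_{n,i}$ is given by \eqref{eq-delta} with
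$$R_n(s)=\sum_{t\in\bZ}f_t(s)\big(f_{t+i}(s)-\rho(i)f_t(s)\big)\big(\one_{(0,n]}(t)-\one_{(0,n]}(s)\big).$$
The covariance found in \cite{CL} is Bartlett's formula with a correction term:
\begin{equation}\label{eq-W}
\begin{split}
w_{ij}={}&\sum_{k=1}^\infty\big(\rho(k+i)+\rho(k-i)-2\rho(i)\rho(k)\big)\big(\rho(k+j)+\rho(k-j)-2\rho(j)\rho(k)\big)\\
&+\frac{\kappa}{\gamma(0)^2}\int_0^1\big(g_i-\rho(i)g_0\big)\big(g_j-\rho(j)g_0\big).
\end{split}
\end{equation}
The diagonal entries $w_{ii}=v(c^{(i)})/\gamma(0)^2$ are always defined in $[0,\infty]$. If $w_{ii}$ and $w_{jj}$ are finite, then $w_{ij}$ is defined and finite.

\begin{theorem}\label{th-acf}
Let $L$ have mean zero and finite variance, and let $f\in L^2(\bR)$. Let $\rho_n$ denote $\widehat\rho_n$ or, if $\mu=0$, $\rho_n^*$.\\
(a) If $w_{ii}=\infty$ or $\delta_{n,i}\to\infty$, then $\sqrt n\,|\rho_n(i)-\rho(i)|\to\infty$ in probability.\\
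(b) Let $w_{11},\ldots,w_{hh}$ be finite and $W=(w_{ij})_{i,j=1,\ldots,h}$. Then
\begin{equation}\label{eq-cltrho}
\sqrt n\,\big(\rho_n(1)-\rho(1),\ldots,\rho_n(h)-\rho(h)\big)'\dto N(0,W)
\end{equation}
holds if and only if $\delta_{n,i}\to0$ for $i=1,\ldots,h$.\\
(c) Suppose that $\kappa\int_0^1g_0^2<\infty$ or that $\int|s|^{1/2}f(s)^2\,ds<\infty$. Then the left-hand side of \eqref{eq-cltrho} is tight if and only if $w_{11},\ldots,w_{hh}$ are finite, and in that case \eqref{eq-cltrho} holds.
\end{theorem}

\begin{proof}
With $T_n$ formed from $c^{(i)}$ we have
$$\sqrt n\,(\rho_n(i)-\rho(i))=\frac{T_n}{\sqrt n\,\gamma_n(0)},$$
and $\gamma_n(0)\to\gamma(0)>0$ almost surely by the ergodic theorem. Part (a) and the necessity in (b) therefore follow from Propositions~\ref{prop-suff} and~\ref{prop-nec}. Conversely, let all $\delta_{n,i}\to0$ and $c=\sum_iz_ic^{(i)}$ with $z\in\bR^h$. Then $v(c)=\gamma(0)^2z'Wz<\infty$. As $J(R_n)$ is linear in $c$, Lemma~\ref{lem-R}(b) shows that $\delta_n(c)\to0$. Proposition~\ref{prop-suff} and the Cram\'er--Wold device give \eqref{eq-cltrho}. Part (c) follows from (a), (b) and Lemma~\ref{lem-R}(a).
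\end{proof}

\begin{remark}
Under \eqref{eq-main} all $w_{ii}$ are finite, so \eqref{eq-cltrho} holds. If $EL_1^4=\infty$, then $w_{ii}<\infty$ forces $g_i=\rho(i)g_0$ almost everywhere. This identity holds for the Ornstein--Uhlenbeck kernel, and for kernels which are constant between consecutive integers.

If $w_{11}$ and $w_{22}$ are finite, then $\sum_k\gamma(k)^2<\infty$. Indeed, with $\phi$ as in the proof of Lemma~\ref{lem-K}, the functions $(\cos i\lambda-\rho(i))\phi(\lambda)$, $i=1,2$, are then square integrable. A common zero of the two trigonometric factors would give $\rho(2)=2\rho(1)^2-1$. This would mean that $\cos\lambda$ has variance zero under the density $\phi/\gamma(0)$, which is impossible. Hence $\phi$ is square integrable.
\end{remark}

The condition on $\delta_{n,i}$ in Theorem~\ref{th-acf}(b) cannot be omitted. If $f=\sum_{j\ge0}\psi_j\one_{[j,j+1)}$, then $X_t=\sum_j\psi_j(L_{t-j}-L_{t-j-1})$ is a discrete time linear process with i.i.d.\ noise. If also $\sum|\psi_j|<\infty$, then $W$ is finite for every $h$ and is given by Bartlett's formula alone. We call such a kernel a {\it summable step kernel}.

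\begin{proposition}\label{prop-ex}
In each of the following cases there is a kernel $f$ of the stated kind such that $w_{11}<\infty$, but $\sqrt n\,|\rho_n(1)-\rho(1)|\to\infty$ in probability.\\
(a) $L$ is any process with $EL_1^4=\infty$, and $f$ is a summable step kernel.\\
(b) $\alpha\in(0,1/2)$ is given, $L$ is suitably chosen with finite variance, and $f$ is a summable step kernel with $\sum j^\alpha\psi_j^2<\infty$.\\
(c) $L$ is any process other than Brownian motion, $f\in L^1(\bR)\cap L^2(\bR)$, and $\sum_k|\gamma(k)|<\infty$.
\end{proposition}

\begin{proof}
By Theorem~\ref{th-acf}(a) it suffices to arrange $w_{11}<\infty$ and $\delta_{n,1}\to\infty$. We use the notation of Section~\ref{S-2} with $c=c^{(1)}$. In all three examples $f$ vanishes on $(-\infty,0)$ and $g=0$. So if $s\in(0,n]$ and $n-s=j+u$ with $j\in\{0,\ldots,n-1\}$ and $u\in[0,1)$, then
\begin{equation}\label{eq-Rex}
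R_n(s)=\sum_{l=0}^ja(l+u)=-\sum_{l>j}a(l+u).
\end{equation}

For (a) and (b), choose integers $n_1\ge3$ and $n_{i+1}\ge n_i+2$. Put $\psi_0=\psi_1=1$, $\psi_{n_i}=2^{-i}$ for $i\ge1$, and $\psi_j=0$ otherwise. Then $\rho(1)=3/7$ and $a(l+u)=-\frac37\psi_l^2$ for $l\ge1$. If $n_i\le n<n_{i+1}$, then \eqref{eq-Rex} gives $R_n\ge\tau_i:=\frac37\,4^{-i-1}$ on $(0,n]$. Hence
\begin{equation}\label{eq-lower}
\delta_{n,1}\ge\int\min(n,\tau_i^2x^4)\,\nu(dx),\qquad n_i\le n<n_{i+1}.
\end{equation}
If $\kappa=\infty$, monotone convergence allows us to take $n_i$ so large that the right-hand side is at least $i$. This proves (a).

For (b), choose $\alpha'\in(\alpha,1/2)$ and $p>1$ with $p(\alpha'+1/2)<1$. Let $n_i=\lceil4^{i/\alpha'}\rceil$ and $\nu(dx)=x^{-1-2p}\one_{\{x\ge1\}}dx$. Then $L$ has finite variance and $\sum j^\alpha\psi_j^2<\infty$. In \eqref{eq-lower} we have $\tau_i\ge n^{-\alpha'}/10$, so
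$$\delta_{n,1}\ge n\,\nu\big(\{x:x^2\ge10\,n^{\alpha'+1/2}\}\big)=\frac{10^{-p}}{2p}\,n^{1-p(\alpha'+1/2)}\to\infty .$$

For (c), let $n_i=2^{2^i}$ and $U_i=[2^{-i},2^{1-i})$ for $i\ge1$. Put $f(j+u)=2^{i/4}$ if $u\in U_i$ and $j\in\{0,1,n_i\}$, and $f=0$ elsewhere. Then $f\in L^1\cap L^2$ and $\sum_k|\gamma(k)|=9\sigma^2\sum_i2^{-i/2}<\infty$. Since $g_0=3g_1$, we have $\rho(1)=1/3$, $g=0$ and $w_{11}<\infty$. If $n\le n_i$ and $u\in U_i$, then \eqref{eq-Rex} gives $R_n(s)\ge2^{i/2}/3$. The corresponding values of $s$ form sets of measure $n2^{-i}$, which are disjoint for different $i$. Therefore
$$\delta_{n,1}\ge\#\{i:2^i\le n\le n_i\}\int\min(1,x^4/9)\,\nu(dx)\to\infty .\qedhere$$
\end{proof}

Part (a) and Theorem~\ref{th-acf}(c) show that Bartlett's central limit theorem holds for all summable step kernels if and only if $EL_1^4<\infty$. Part (b) shows that the exponent $1/2$ in Theorem~\ref{th-acf}(c) is best possible.

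\section{Comparison with the Gaussian case}\label{S-5}

Suppose now that only the second condition in \eqref{eq-main} is known to hold. Put
$$s_n^2=\tr(\Gamma_n^2)=\sum_{|k|<n}(n-|k|)\gamma(k)^2 .$$
Then $s_n^2/n$ increases to $\sum_k\gamma(k)^2$. A superscript $G$ indicates that $L$ has been replaced by a Brownian motion with variance $\sigma^2$.

\begin{theorem}\label{th-gauss}
Suppose that $\kappa\int_0^1g_0^2<\infty$, and let $T_n$ be as in Section~\ref{S-2}. There is a constant $C$ such that for all $\theta\in\bR$ and $n>h$
$$\big|Ee^{i\theta T_n/s_n}-Ee^{i\theta T_n^G/s_n}\big|\le C(|\theta|+|\theta|^3)\,\frac{\sqrt n}{s_n}.$$
In particular, if $\sum_k\gamma(k)^2=\infty$, then $T_n/s_n$ converges in distribution along a subsequence if and only if $T_n^G/s_n$ does, and the limits agree.
\end{theorem}

\begin{proof}
We may assume $\kappa>0$, so that $\kappa<\infty$ and $g_0\in L^2([0,1])$. For symmetric $H\in L^2(\bR^2)$ put
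$$\Xi(H)=\int\Big(\int H(s,s')^2\,ds'\Big)^2ds+\iint H^4 .$$
We first show that, with $C$ depending only on $L$,
\begin{equation}\label{eq-lind}
\big|Ee^{i\theta I(H)}-Ee^{i\theta I^G(H)}\big|\le C|\theta|^3\,\|H\|\,\Xi(H)^{1/2}.
\end{equation}
Average $H$ over the squares of a grid of mesh $\varepsilon\le1$, and set the result equal to zero on the diagonal squares and outside a large box. By Jensen's inequality this increases neither $\|H\|$ nor $\Xi(H)$, and such kernels approximate $H$ in $L^2$. So we may assume that $I(H)=\sum_{j\ne l}H_{jl}\xi_j\xi_l$ is a finite sum, where the $\xi_j$ are increments of $L$ over the grid intervals. They have variance $\sigma^2\varepsilon$ and fourth cumulant $\kappa\varepsilon$, whence $E|\xi_j|^3\le C\varepsilon$.

Replace the $\xi_j$ one at a time by independent normal variables with the same variance. At the $j$th step the form is affine in $\xi_j$. Its slope is $2\eta_j$, where $\eta_j=\sum_{l\ne j}H_{jl}\xi_l$ and some of the $\xi_l$ have already been replaced. By Taylor's formula the total error is at most
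$$C|\theta|^3\,\varepsilon\sum_jE|\eta_j|^3\le C|\theta|^3\Big(\varepsilon\sum_jE\eta_j^2\Big)^{1/2}\Big(\varepsilon\sum_jE\eta_j^4\Big)^{1/2}.$$
The first bracket equals $\sigma^2\|H\|^2$. The second is at most $C\,\Xi(H)$, because $E\eta_j^4\le3(E\eta_j^2)^2+\kappa\varepsilon\sum_lH_{jl}^4$. This proves \eqref{eq-lind}.

Now take $H(s,s')=\langle\bff(s),M_n\bff(s')\rangle$. Then $|H(s,s')|\le C|\bff(s)||\bff(s')|$ and
$$\int|\bff|^4\le\int|\bff|^2\check g_0=n\int_0^1g_0^2 .$$
So $J$ applied to $s\mapsto H(s,s)$ has variance $O(n)$. By \eqref{eq-product} and \eqref{eq-quad},
$$T_n=e_n+I(H)+O_1(\sqrt n),\qquad T_n^G=e_n+I^G(H)+O_1(1),$$
with the same constants $e_n$. Further, $\sigma^4\|H\|^2=\tr((M_n\Gamma_n)^2)\le Cs_n^2$. The operator norm of $\Gamma_n$ is at most $s_n$, so
$$\sigma^2\int H(s,s')^2\,ds'=\langle M_n\bff(s),\Gamma_nM_n\bff(s)\rangle\le Cs_n|\bff(s)|^2 .$$
Hence $\Xi(H)\le C(ns_n^2+n^2)\le Cns_n^2$. It remains to apply \eqref{eq-lind} with $\theta/s_n$ in place of $\theta$.
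\end{proof}

\begin{remark}
No regularity of $f$ is needed here. If $\kappa\int_0^1g_0^2<\infty$, then the correction term in \eqref{eq-V} is present at rate $\sqrt n$ when $\sum_k\gamma(k)^2<\infty$, and otherwise the limit laws of $T_n/s_n$ depend on $L$ only through $\sigma^2$. If $\kappa\int_0^1g_0^2=\infty$, Theorem~\ref{th-acvf} excludes the rate $\sqrt n$ for $\gamma_n(0)$, but we do not determine the limit laws under other normalisations. For regularly varying noise and kernels of power decay, see \cite{Sp}.
\end{remark}

\section{An application to fractional L\'evy noise}\label{S-6}

Let $d\in(0,1/2)$ and $f(s)=s_+^d-(s-1)_+^d$. Up to a constant factor, $X-\mu$ is then the increment process of the fractional L\'evy process with Hurst exponent $d+1/2$ (Marquardt \cite{Ma}). Its autocorrelation is
$$\rho(k)=\tfrac12\big(|k+1|^{2d+1}-2|k|^{2d+1}+|k-1|^{2d+1}\big)\sim d(2d+1)k^{2d-1},\quad k\to\infty .$$
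Since $\rho(1)=2^{2d}-1$, a strongly consistent estimator of $d$ is
$$\widehat d_n=\frac{\log(1+\widehat\rho_n(1))}{2\log2}.$$
In \cite{CL} asymptotic normality is proved for the version based on $\rho_n^*$, assuming $\mu=0$, $d<1/4$ and $EL_1^4<\infty$. The estimator $\widehat d_n$ is not covered there, because \eqref{eq-CL2} fails. The next result allows an unknown mean, shows that the other two assumptions are necessary, and treats the critical value $d=1/4$. For the logarithmic normalisation in the Gaussian and discrete time settings, see \cite{BM,Ho}.

\begin{proposition}
Let $L$ have mean zero and finite variance, and let $\mu\in\bR$.\\
(a) If $d<1/4$ and $EL_1^4<\infty$, then $\sqrt n\,(\widehat d_n-d)\dto N\big(0,w_{11}/(2^{2d+1}\log2)^2\big)$.\\
(b) In all other cases, $\sqrt n\,|\widehat d_n-d|\to\infty$ in probability.\\
(c) If $d=1/4$ and $EL_1^4<\infty$, then
$$\sqrt{\frac n{\log n}}\,(\widehat d_n-d)\dto N\Big(0,\frac{9(\sqrt2-1)^2}{64\log^22}\Big).$$
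\end{proposition}

\begin{proof}
We take $c=c^{(1)}$, so that $\bar c=1-\rho(1)>0$. Since $0\le f(s)\le C(1+|s|)^{d-1}$, the function $g_0$ is bounded.

(a) Here \eqref{eq-main} holds, and the claim follows from Theorem~\ref{th-acf}(c) and the delta method.

(b) By Theorem~\ref{th-acf}(a) it suffices to show that $w_{11}=\infty$. If $d\ge1/4$, then $\beta(l)\sim\bar c\,\gamma(l)$ is not square summable. If $\kappa=\infty$, we must check that $g_1-\rho(1)g_0$ is not almost everywhere zero. As $u\downarrow0$ we have $f(u)=u^d$, $f(1+u)=1-u^d+O(u)$, and $f(k+u)=f(k)+O(uk^{d-2})$ uniformly in $k\ge2$. As $f(2)=2^d-1$, this gives
$$g_0(u)=g_0(0)-2u^d+o(u^d),\qquad g_1(u)=g_1(0)+(2-2^d)u^d+o(u^d).$$
The coefficient of $u^d$ in $g_1-\rho(1)g_0$ is $2-2^d+2\rho(1)>0$. So this function is nonzero for all small $u>0$.

(c) Now $\rho(k)\sim\frac38k^{-1/2}$, so $s_n^2\sim\frac9{32}\gamma(0)^2\,n\log n$. The operator norm of $\Gamma_n$ is at most $\sum_{|k|<n}|\gamma(k)|=O(\sqrt n)$, and in particular $nE\overline X_n^2=O(\sqrt n)$. By \eqref{eq-quad},
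$$\widehat T_n^G=\sum_{j=1}^n\lambda_j(Z_j^2-1)+O_1(\sqrt n),$$
where the $Z_j$ are independent standard normal variables and the $\lambda_j$ are the eigenvalues of $\Gamma_n^{1/2}B_n\Gamma_n^{1/2}$. We have $\max_j|\lambda_j|=O(\sqrt n)=o(s_n)$. The sequence
$$\beta(l)-\bar c\,\gamma(l)=\tfrac12\big(\gamma(l+1)+\gamma(l-1)\big)-\gamma(l)$$
is square summable. As in the proof of Lemma~\ref{lem-K}, the squared entries of $B_n\Gamma_n-\bar c\,\Gamma_n$ therefore sum to $O(n)$. Hence $\sum_j\lambda_j^2=\tr((B_n\Gamma_n)^2)\sim\bar c^2s_n^2$. Lyapunov's theorem gives $\widehat T_n^G/s_n\dto N(0,2\bar c^2)$, and by Theorem~\ref{th-gauss} the same holds for $\widehat T_n/s_n$. Thus
$$\sqrt{n/\log n}\,\big(\widehat\rho_n(1)-\rho(1)\big)\dto N\big(0,\tfrac9{16}\bar c^2\big),\qquad\bar c=2-\sqrt2,$$
and the delta method completes the proof.
\end{proof}

\end{document}
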